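\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title[The ball-covering property]{The ball-covering property of $C^*$-algebras and $AW^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the $C^*$-algebras that have the ball-covering property. For $AW^*$-algebras this property is automatically uniform, and it singles out the regular monotone completions of separable $C^*$-algebras. In contrast, we construct a unital simple nuclear $C^*$-algebra which has the ball-covering property but has the uniform one in no equivalent norm. The Hilbert modules used in the construction also settle a problem of Frank and Larson: every Hilbert $A$-module has a frame if and only if $A$ is an algebra of compact operators.
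\end{abstract}

\maketitle

\section{Introduction}

Following Cheng \cite{Cheng}, one says that a Banach space $X$ has the {\it ball-covering property} (BCP) when countably many balls, each missing the origin, suffice to cover its unit sphere. If the balls can be chosen with bounded radii and outside a fixed neighbourhood of the origin, then $X$ has the {\it uniform ball-covering property} (UBCP) \cite{LZ}.

Separable spaces have both properties, and so does $\ell_\infty$. The BCP forces $X^*$ to be $w^*$-separable \cite{Cheng}, and every space with a $w^*$-separable dual has an equivalent norm with the BCP \cite{FZ}. For general Banach spaces, the UBCP is the stronger property \cite{LZ}. Recent work treats spaces of operators \cite{BLS,LS,SZ} and dual spaces \cite{LMS}.

Two large classes of $C^*$-algebras are well understood. Liu, Liu, Lu and Zheng \cite[Theorem 2.1]{LLLZ} proved that, for $C_0(K)$, both properties are equivalent to the existence of a countable $\pi$-basis of $K$. Huang, Kudaybergenov and Liu \cite[Theorem 3.8]{HKL} proved that, for a von Neumann algebra, both are equivalent to being atomic with separable predual. They asked for a noncommutative version of the first result \cite[Question 3]{HKL}. We begin with the BCP part of their question.

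\begin{question}
Which $C^*$-algebras have the BCP?
\end{question}

In Theorem \ref{criterion} below, we prove that $A$ has the BCP if and only if it has a separable subalgebra $B$ such that every non-zero $x\in A$ satisfies
$$\re(a^*xb)\ge b^*b\ne0\quad\text{for some }a,b\in B.$$
This condition contains no uniform constant. In both of the classes above, however, uniformity comes for free.

\begin{question}
Does a $C^*$-algebra with the BCP have the UBCP?
\end{question}

For $AW^*$-algebras the answer is affirmative. Theorem \ref{mainAW} shows that an $AW^*$-algebra has the BCP if and only if it has the UBCP, and that this happens exactly for the regular monotone completions of separable $C^*$-algebras. This contains the theorem of \cite{HKL} on von Neumann algebras. The proof in \cite{HKL} depends on the distinction between normal and singular states. An $AW^*$-algebra may have no normal state, so we construct an uncovered element directly.

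For $C^*$-algebras the answer is negative. In Theorem \ref{simple}, we construct a unital, simple, nuclear $C^*$-algebra with the BCP which is not isomorphic to any subspace of $\ell_\infty$. It therefore fails the UBCP in every equivalent norm, and it cannot be represented on a separable Hilbert space. Theorem \ref{morita} determines the separable $C^*$-algebras whose Morita equivalence class contains an algebra with the BCP but without the UBCP. The algebra $C[0,1]$ is one of them, so the commutative theorem already fails for algebras with continuous trace.

These examples come from Hilbert modules modelled on the Johnson--Lindenstrauss space \cite{JL} and on Li's module without frames \cite{Li}. They lead to an older problem, posed by Frank and Larson \cite[Problem 8.1]{FL}.

\begin{question}
For which $C^*$-algebras $A$ does every Hilbert $A$-module have a frame?
\end{question}

Algebras of compact operators have this property \cite{BG}, and Amini, Asadi, Elliott and Khosravi \cite{AAEK} conjectured that there are no others. The conjecture was proved for commutative algebras \cite{Li,AAEK} and for some further classes, including the unitization of $K(\ell_2)$ \cite{AFH}. In Theorem \ref{frames}, we prove it for all $C^*$-algebras.

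\section{Preliminaries}

We use \cite{Dixmier,BO} for $C^*$-algebras and Hilbert modules, and \cite{Berberian} for $AW^*$-algebras. We write $\re x=(x+x^*)/2$.

By homogeneity, a Banach space $X$ has the BCP if and only if it has a separable subspace $B$ such that
\begin{equation}\label{bcp}
\text{every non-zero $x\in X$ admits $y\in B$ with }\norm{y-x}<\norm{y}.
\end{equation}
The vector $y$ can then be taken from a fixed countable dense subset of $B$. The UBCP holds if and only if there are $\delta>0$ and a bounded countable set $Y$ such that every unit vector $x$ admits $y\in Y$ with $\norm{y-x}\le\norm y-\delta$.

A norming functional $f$ for $y$ satisfies $\re f(x)\ge\norm y-\norm{y-x}$. Hence, a space with the UBCP is isomorphic to a subspace of $\ell_\infty$, and a space with the BCP has a separating sequence of functionals. On a $C^*$-algebra, a weighted sum of the positive components of such functionals gives a faithful state.

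The next lemma isolates the reflection argument from the proof of \cite[Theorem 4.5]{HKL}.

\begin{lemma}\label{reflection}
Let $B$ be a separable subspace of a $C^*$-algebra $A$. Suppose that every $x\in A$ of norm one admits a projection $p\in A$ with $\norm{xp}>4/5$ and $\dist(xp,B)<1/10$. Then $A$ has the UBCP.
\end{lemma}
\begin{proof}
Take $y$ in a fixed countable dense subset of $B$ with $\norm{y-2xp}<1/5$. Then $7/5<\norm y<11/5$ and $\norm{y-x}<\norm{x(2p-\one)}+1/5=6/5$.
\end{proof}

Let $\cM$ be an $AW^*$-algebra. We write $l(x)$ for the left support of $x$ and $c(p)$ for the central support of a projection $p$. For self-adjoint $a$, we put $e^a(t,\infty)=l((a-t)_+)$. We use polar decomposition, comparison theory and the decomposition into types. We also use that a family of partial isometries with orthogonal initial projections and orthogonal final projections has a sum in $\cM$ \cite[\S20]{Berberian}.

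The algebra $\cM$ is {\it $\sigma$-finite} if every orthogonal family of non-zero projections is countable. If $\cM$ is $\sigma$-finite and of type III, then every projection $r$ is equivalent to $c(r)$. Indeed, $c(r)$ is a countable sum of projections subequivalent to $r$, while $r$ is an infinite sum of copies of itself.

Two elementary facts will be used repeatedly.
\begin{enumerate}
\item[(P1)] For every $\eta>0$ there is $\delta>0$ with the following property. If $p,f$ are projections in a unital $C^*$-algebra and $\norm{p-fp}<\delta$, then $upu^*\le f$ for a unitary $u$ of that algebra with $\norm{u-\one}<\eta$.
\item[(P2)] Let $q\in\cM$ be a projection, and let $T\in\cM q$ be such that $T^*T$ is invertible in $q\cM q$. For every non-zero projection $f\le l(T)$ there is a non-zero projection $g\le q$ with $Tg=fTg$.
\end{enumerate}
The first is a standard perturbation result. For the second, take $g=l((T^*T)^{-1}T^*f)$ and note that $T(T^*T)^{-1}T^*f=f$.

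A $C^*$-algebra is {\it monotone complete} if every bounded increasing net of self-adjoint elements has a least upper bound. Type I $AW^*$-algebras are injective, and hence monotone complete \cite[Proposition 5.2]{Hamana}. Properly infinite $AW^*$-algebras are monotone sequentially complete \cite{CP}, and hence monotone complete when they have a faithful state \cite[Lemma 3.1]{SW}.

A unital subalgebra $A$ of a monotone complete algebra $\cM$ is {\it order dense} if every self-adjoint $x\in\cM$ is the least upper bound of $\{a\in A_{sa}:a\le x\}$. The monotone closure of $A$ in $\cM$ is a $C^*$-subalgebra \cite[Lemma 1.4]{Hamana}. If $A$ is order dense and its monotone closure is $\cM$, then $\cM$ is the {\it regular monotone completion} of $A$. This completion exists and is unique \cite{Hamana}; for separable $A$ it goes back to Wright \cite{Wright1}. The completion of a non-unital algebra is that of its unitization.

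\section{The BCP of $C^*$-algebras}

In this section, we describe the BCP in terms of the multiplication and the order.

\begin{theorem}\label{criterion}
A $C^*$-algebra $A$ has the BCP if and only if it contains a separable $C^*$-subalgebra $B$ such that, for every non-zero $x\in A$, there exist $a,b\in B$ with
\begin{equation}\label{sign}
\re(a^*xb)\ge b^*b\ne0 .
\end{equation}
\end{theorem}
\begin{proof}
Let $B$ satisfy \eqref{bcp}. We may assume that $B$ is a $C^*$-subalgebra. Given $x\ne0$, choose $y\in B$ and $t$ with $s:=\norm{y-x}<t<\norm y$. Then
$$2\re(y^*x)=y^*y+x^*x-(y-x)^*(y-x)\ge y^*y-s^2 .$$
Hence, \eqref{sign} holds with $b=(|y|-t)_+$ and $a=2yb/(t^2-s^2)$.

Conversely, let $x,a,b$ satisfy \eqref{sign}, and suppose that $\norm{y-x}\ge\norm y$ for all $y\in B$. By the Hahn--Banach theorem, every functional on $B$ then has a norm-preserving extension to $A$ which vanishes at $x$.

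Choose an irreducible representation $\pi$ of $B$ and a vector $\xi$ with $\pi(b)\xi\ne0$. Since $2\re(a^*xb)\le\norm x^2a^*a+b^*b$, we have $b^*b\le\norm x^2a^*a$, so $\pi(a)\xi\ne0$. Let $\eta_0$ and $\zeta_0$ be the normalizations of $\pi(b)\xi$ and $\pi(a)\xi$. Kadison's transitivity theorem gives a contraction $y_0\in B$ with $\pi(y_0)\eta_0=\zeta_0$.

Extend the functional $\langle\pi(\cdot)\eta_0,\zeta_0\rangle$ to a functional $F$ on $A$ with $\norm F=1$ and $F(x)=0$. Write $F=\langle\rho(\cdot)\eta,\zeta\rangle$, where $\rho$ is a representation of $A$ and $\eta,\zeta$ are unit vectors. From $F(y_0)=1$ we get $\rho(y_0)\eta=\zeta$ and $\rho(y_0^*)\zeta=\eta$. Likewise, $\pi(y_0^*)\zeta_0=\eta_0$. Thus,
$$\langle\rho(z)\eta,\eta\rangle=F(y_0z)=\langle\pi(z)\eta_0,\eta_0\rangle,\qquad z\in B.$$
So $V\pi(z)\eta_0=\rho(z)\eta$ defines an isometry intertwining $\pi$ and $\rho|_B$, with $V\eta_0=\eta$ and $V\zeta_0=\zeta$. It follows that
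$$0<\norm{\pi(b)\xi}^2\le\re\langle\rho(a^*xb)V\xi,V\xi\rangle=\norm{\pi(a)\xi}\norm{\pi(b)\xi}\re F(x)=0 .$$
This contradiction proves \eqref{bcp}.
\end{proof}

For $A=C_0(K)$, inequality \eqref{sign} forces $\{b\ne0\}\subset\{x\ne0\}$, which is how a countable $\pi$-basis arises. In the noncommutative case the criterion has the following consequence. A hereditary subalgebra $B$ of $A$ is called {\it essential} if $x\in A$ and $xB=0$ imply $x=0$.

\begin{corollary}\label{hereditary}
A $C^*$-algebra with a separable essential hereditary subalgebra has the BCP.
\end{corollary}
\begin{proof}
Let $B$ be such a subalgebra and let $x\ne0$. Using essentiality twice, we find $a_0,b_0\in B$ with $z=a_0^*xb_0\ne0$. Note that $z\in B$. Put $d=(|z|-\norm z/2)_+$ and $b=b_0d$. Then $b\ne0$, because $a_0^*xb=zd\ne0$. For $a=4\norm{b_0}^2\norm z^{-2}a_0zd$ we have $a^*xb\ge\norm{b_0}^2d^2\ge b^*b$.
\end{proof}

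\section{The BCP of $AW^*$-algebras}

Throughout this section, $\cM$ is an $AW^*$-algebra. The main result is Theorem \ref{mainAW}, and we prepare for it in several steps.

\begin{definition}
A set $\cP$ of non-zero projections in $\cM$ is an approximate $\pi$-basis if, for every non-zero projection $e\in\cM$ and every $\varepsilon>0$, some $p\in\cP$ satisfies $\norm{p-ep}<\varepsilon$.
\end{definition}

\begin{lemma}\label{tests}
Let $\cM$ have the BCP. Then $\cM$ is $\sigma$-finite, and its central summands have the BCP. Moreover, there are non-zero partial isometries $w_n$, $n\ge1$, with initial projections $p_n$, such that every non-zero $x\in\cM$ admits $n$ for which
\begin{equation}\label{test}
gw_n^*xg\ne0\quad\text{for every non-zero projection }g\le p_n .
\end{equation}
\end{lemma}
\begin{proof}
A faithful state gives $\sigma$-finiteness. Let $z$ be a central projection and $x\in z\cM$. If $\norm{y-x}<\norm y$, then $\norm{(\one-z)y}<\norm y$, whence $\norm{zy-x}<\norm y=\norm{zy}$. So $z\cM$ has the BCP.

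Let $y=u|y|$ run over a countable set as in \eqref{bcp}, and let $t$ run over the rationals in $(0,\norm y)$. Enumerate the partial isometries $w=ue^{|y|}(t,\infty)$. If $\norm{y-x}<t$ and $0\ne g\le w^*w$, then $gw^*yg=g|y|g\ge tg$, while $\norm{gw^*(y-x)g}<t$. Hence, $gw^*xg\ne0$.
\end{proof}

We say that $\cM$ has {\it property} (D) if the following holds for every $c>0$. Given non-zero projections $r,q_1,q_2,\dots$ and elements $y_1,y_2,\dots$ of $\cM$, there are non-zero projections $e\le r$ and $g_n\le q_n$ such that
\begin{equation}\label{D}
\norm{ey_ng_n}\le c\norm{y_n},\qquad n\ge1 .
\end{equation}

\begin{lemma}\label{dichotomy}
Let $\cM$ be $\sigma$-finite and of type {\rm III}. If $\cM$ has no countable approximate $\pi$-basis, then some non-zero central summand of $\cM$ has property {\rm(D)}.
\end{lemma}
\begin{proof}
Call a non-zero central projection $z$ {\it $\varepsilon$-good} if there is a countable set $\cP$ of non-zero projections such that every non-zero projection $e\le z$ admits $p\in\cP$ with $\norm{p-ep}\le\varepsilon$. If every non-zero central projection dominates an $\varepsilon$-good one, then $\one$ is a countable sum of $\varepsilon$-good projections, and is therefore $\varepsilon$-good. By assumption, this cannot happen for all $\varepsilon$. Passing to a central summand, we may suppose that, for some $\varepsilon\in(0,1)$, no central projection is $\varepsilon$-good.

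We first obtain \eqref{D} with $c_0=(1-\varepsilon^2)^{1/2}$. Choose $v$ with $v^*v=c(r)$ and $vv^*=r$, and put $T_n=v^*y_nq_n$. If $T_n=0$, take $g_n=q_n$. For the other indices, replace $q_n$ by a spectral projection of $|T_n|$ so that $T_n^*T_n$ becomes invertible in $q_n\cM q_n$. Put $f_n=l(T_n)$.

Since $c(r)$ is not $\varepsilon$-good, there is a non-zero projection $e'\le c(r)$ with $\norm{f_n-e'f_n}>\varepsilon$ for all these $n$. The spectral projection $f_n'$ of $f_n(\one-e')f_n$ for $(\varepsilon^2,\infty)$ is non-zero, lies under $f_n$, and satisfies $\norm{e'f_n'}\le c_0$. By (P2), there is a non-zero projection $g_n\le q_n$ with $T_ng_n=f_n'T_ng_n$. For $e=ve'v^*$ we get
$$\norm{ey_ng_n}=\norm{e'f_n'T_ng_n}\le c_0\norm{y_n}.$$
Now repeat the argument with $e$, $g_n$ and $ey_ng_n$ in place of $r$, $q_n$ and $y_n$. After $k$ rounds, \eqref{D} holds with the constant $c_0^k$.
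\end{proof}

The next proposition is the heart of the section. In general, one cannot make a non-zero element vanish on a subprojection of every $p_n$. Instead, we cancel one corner at a time by a correction that is orthogonal to all the earlier ones.

\begin{proposition}\label{cancel}
A non-zero $AW^*$-algebra with property {\rm(D)} fails the BCP.
\end{proposition}
\begin{proof}
Let $w_n$, $n\ge1$, be non-zero partial isometries with initial projections $p_n$. We find a non-zero $x$ which violates \eqref{test} for every $n$.

Put $w_0=p_0=\one$ and $p_{n,-1}=p_n$. For $k=0,1,\dots$, we construct non-zero projections $g_k\le p_k$ and $p_{n,k}\le p_{n,k-1}$ ($n>k$), two orthogonal sequences of projections $(t_k)$ and $(t_k')$, and contractions $x_k\in t_k'\cM t_k$ such that
\begin{enumerate}
\item[(i)] $\norm{t_kp_{n,k}}\le2^{-k-2}$ and $\norm{t_k'w_np_{n,k}}\le2^{-k-2}$ for $n>k$;
\item[(ii)] $g_k\le t_0+\dots+t_k$;
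\item[(iii)] $x_0\ne0$, and $g_kw_k^*(x_0+\dots+x_k)g_k=0$ for $k\ge1$.
\end{enumerate}

At step $k$, put
$$s=\sum_{j<k}t_j,\qquad s'=\sum_{j<k}t_j',\qquad X=\sum_{j<k}x_j,\qquad r=p_{k,k-1}.$$
Then $X=s'Xs$ is a contraction. By (i), $\norm{sr}\le1/2$ and $\norm{s'w_kr}\le1/2$. Apply (D) twice in succession, with $c=2^{-k-3}$. We obtain non-zero projections $g=g_k\le r$ and $p_{n,k}\le p_{n,k-1}$ such that the elements
$$a=(\one-s)g,\qquad b=(\one-s')w_kg$$
satisfy $\norm{a^*p_{n,k}}\le c$ and $\norm{b^*w_np_{n,k}}\le c$ for $n>k$.

We have $a^*a\ge\frac34g$ and $b^*b\ge\frac34g$. Taking inverses in $g\cM g$, put $\tilde a=a(a^*a)^{-1}$ and $\tilde b=b(b^*b)^{-1}$. Both have norm at most $2/\sqrt3$. Let
$$t_k=l(a)=\tilde aa^*\le\one-s,\qquad t_k'=l(b)=\tilde bb^*\le\one-s'.$$
Then (i) holds. So does (ii), because $(s+t_k)g=sg+a=g$.

For $k=0$, take $x_0=g$. For $k\ge1$, put
$$d=gw_k^*Xg,\qquad x_k=-\tilde b\,d\,\tilde a^*.$$
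Here $\norm d\le\norm{s'w_kg}\norm{sg}\le1/4$, so $\norm{x_k}\le1/3$. Since $gw_k^*b=b^*b$ and $a^*g=a^*a$, we have $gw_k^*x_kg=-d$. This gives (iii).

Let $x_k=u_k|x_k|$ be the polar decompositions, and let $u$ be the sum of the partial isometries $u_k$. Choose a maximal abelian subalgebra containing all $t_k$ and $|x_k|$. Its spectrum is extremally disconnected, so it contains an element $m$ with $mt_k=|x_k|$ for all $k$. Then $x=um$ satisfies $xt_k=x_k$ for all $k$. By (ii) and (iii), $x\ne0$ and $g_kw_k^*xg_k=0$ for all $k\ge1$. Lemma \ref{tests} now shows that the BCP fails.
\end{proof}

\begin{proposition}\label{necessity}
If $\cM$ has the BCP, then $\cM$ is monotone complete and has a countable approximate $\pi$-basis.
\end{proposition}
\begin{proof}
By Lemma \ref{tests}, we may treat the three types separately. Let $w_n$ and $p_n$ be as in that lemma.

{\it Type} III. Since $\cM$ has a faithful state, it is monotone complete. The basis is provided by Lemma \ref{dichotomy} and Proposition \ref{cancel}.

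{\it Type} II. We show that this case does not occur. Let $f$ be a non-zero finite projection. Repeated halving gives orthogonal projections $f_0,f_1,\dots\le f$, each with central support $c(f)$. If $p_nc(f)=0$, put $g_n=p_n$. Otherwise, choose a non-zero projection $g_n\le p_n$ with $g_n\precsim f_n$. In both cases, $h_n=l(fg_n)$ satisfies $h_n\le f$ and $h_n\precsim f_n$. The parallelogram law and the additivity of equivalence give
$$\bigvee_{n\ge1}h_n\precsim\sum_{n\ge1}f_n\le f-f_0 .$$
As $f$ is finite, $x=f-\bigvee_nh_n$ is non-zero. But $xg_n=0$ for all $n$, contrary to \eqref{test}.

{\it Type} I. Here $\cM$ is monotone complete. By \cite{Kaplansky} and $\sigma$-finiteness, it is a countable product of homogeneous algebras of countable degree. So we may assume that $\cM$ has a finite or countable system of matrix units $(e_{ij})$, with $e_{11}$ abelian and $\sum_ie_{ii}=\one$. Let $C(\Omega)$ be the centre. Applying \eqref{test} to a non-zero central projection $z$, we find $n$ with $(\one-z)p_n=0$. Thus, $z$ dominates $c(p_n)$.

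Let $\cP$ consist of the projections $c(p_n)q$, where $q$ is a rank one projection in the span of the $e_{ij}$ with entries in $\mathbb Q+i\mathbb Q$. Let $e$ be a non-zero projection and $\varepsilon>0$. Put $s_k=\sum_{i\le k}e_{ii}$. Since $es_ke\uparrow e$ \cite[Lemma 1.9]{Hamana}, we have $\norm{s_kes_k}>1-\varepsilon$ for some $k$. Regard $s_kes_k$ as an element of $C(\Omega,M_k)$. There is $q$ as above for which $\operatorname{Tr}(qs_kes_k)>1-\varepsilon$ on a non-empty clopen set, and hence on some $c(p_n)$. For $p=c(p_n)q$ we obtain $pep\ge(1-\varepsilon)p$, that is, $\norm{p-ep}^2\le\varepsilon$.
\end{proof}

\begin{proposition}\label{sufficiency}
If $\cM$ has a countable approximate $\pi$-basis $\cP$, then $\cM$ has the UBCP.
\end{proposition}
\begin{proof}
Put $A=C^*(\one,\cP)$. Let $L$ be the set of all $x\in\cM$ such that, for every non-zero projection $q$ and every $\varepsilon>0$, some $p\in\cP$ satisfies
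$$\norm{p-qp}<\varepsilon,\qquad\dist(xp,A)<\varepsilon .$$
This set is closed and is stable under scalar multiples. It is also stable under sums. Indeed, choose $p'$ for the pair $(x,q)$, then choose $p$ for the pair $(y,p')$, and note that $xp$ is close to $(xp')p$.

We claim that $L$ contains every projection $e$. If $eq=0$, any $p\in\cP$ with $\norm{p-qp}<\varepsilon$ will do. Otherwise, shrink $q$ so that $qeq$ is invertible in $q\cM q$. By (P1), there are $p'\in\cP$ and a non-zero projection $f\le l(eq)\le e$ with $\norm{f-p'}<\varepsilon$. By (P2), there is a non-zero projection $g\le q$ with $eg=feg=fg$. If $p\in\cP$ and $\norm{p-gp}<\varepsilon$, then $\norm{p-qp}<\varepsilon$ and $\norm{ep-p'p}<3\varepsilon$. This proves the claim, and so $L=\cM$.

For $\norm x=1$, take $q=e^{|x|}(9/10,\infty)$ and $\varepsilon=1/10$. The resulting $p$ satisfies $\norm{xp}\ge\frac9{10}\norm{qp}>4/5$, so Lemma \ref{reflection} applies.
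\end{proof}

\begin{proposition}\label{recognition}
Let $\cM$ be monotone complete, with an approximate $\pi$-basis $\cP=\{p_n\}_{n\ge1}$. Then $\cM$ is the regular monotone completion of $A=C^*(\one,\cP)$.
\end{proposition}
\begin{proof}
Let $x,y\in\cM_{sa}$, and let $y$ be an upper bound for $\{a\in A_{sa}:a\le x\}$. Suppose that $y\not\ge x$. Take a spectral projection of $x-y$, and then a spectral projection of the corresponding compression of $x$. This gives a projection $e\ne0$ and numbers $\lambda<\mu$ with $eye\le\lambda e$ and $exe\ge\mu e$. By (P1), after a small change of $\lambda$ and $\mu$, the same inequalities hold with some $p\in\cP$ in place of $e$. Fix $\nu\in(\lambda,\mu)$. For large $C$ we have $\nu p-C(\one-p)\le x$, and so $pyp\ge\nu p$. This contradiction shows that $A$ is order dense.

Let $\cN$ be the monotone closure of $A$. It remains to show that every projection $e\in\cM$ belongs to $\cN$. Fix $\varepsilon>0$ and put $e_0=e$. We construct orthogonal projections $q_n\in\cN$, projections $e_n\in\cM$ and numbers $\lambda_n\in\{0,1\}$ such that
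$$\norm{e_n-e_{n-1}}\le2^{-n}\varepsilon,\qquad e_nq_i=\lambda_iq_i\quad(i\le n).$$
Writing $r_n=\one-\sum_{i<n}q_i$, we also require that
\begin{equation}\label{exhaust}
\norm{r_np_n}>3/4\quad\Longrightarrow\quad\norm{q_np_n}>1/2 .
\end{equation}

If $\norm{r_np_n}\le3/4$, take $q_n=0$ and $e_n=e_{n-1}$. Otherwise, one of the two projections $f=e_{n-1}r_n$ and $f=(\one-e_{n-1})r_n$ satisfies $\norm{fp_nf}>9/32$. Set $\lambda_n=1$ in the first case and $\lambda_n=0$ in the second. Choose a non-zero projection $g\le f$ with $gp_ng\ge\frac9{32}g$. Apply (P1) in $\cN$ to $r_n$ and to an element of $\cP$ that is almost under $g$. We obtain a non-zero projection $q_n\in\cN$ with $q_n\le r_n$ and with $\norm{q_n-gq_n}$ as small as we wish. As $9/32>1/4$, this gives \eqref{exhaust}. Next, (P1) in $r_n\cM r_n$ gives a unitary $u\in\cM$, as close to $\one$ as we wish, which acts as the identity on $\one-r_n$ and satisfies $uq_nu^*\le f$. Put $e_n=u^*e_{n-1}u$.

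Suppose that $r=\one-\sum_nq_n\ne0$, and choose $n$ with $\norm{p_n-rp_n}<1/4$. Then $\norm{r_np_n}>3/4$ and $\norm{q_np_n}<1/4$, contrary to \eqref{exhaust}. Hence, $\sum_nq_n=\one$. It follows that $\lim_ne_n=\sum_n\lambda_nq_n\in\cN$, and this limit is within $\varepsilon$ of $e$.
\end{proof}

We can now characterize the $AW^*$-algebras with the BCP.

\begin{theorem}\label{mainAW}
For an $AW^*$-algebra $\cM$, the following are equivalent:
\begin{enumerate}
\item $\cM$ has the BCP;
\item $\cM$ has the UBCP;
\item $\cM$ has a countable approximate $\pi$-basis;
\item $\cM$ is the regular monotone completion of a separable $C^*$-algebra.
\end{enumerate}
\end{theorem}
\begin{proof}
Propositions \ref{necessity} and \ref{recognition} give $(1)\Rightarrow(4)$. Proposition \ref{sufficiency} gives $(3)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is clear.

For $(4)\Rightarrow(3)$, let $A$ be a separable unital order dense subalgebra. Let $\cP$ consist of the non-zero projections $e^a(t,\infty)$, where $t$ is rational and $a$ lies in a countable dense subset $S$ of $A_{sa}$. Let $e\ne0$ be a projection and let $\delta>0$ be rational. By order density, some $a_0\in A_{sa}$ satisfies $a_0\le e$ and $a_0\not\le1-\delta$. Take $a\in S$ with $\norm{a-a_0}<\delta$. Then $p=e^a(1-2\delta,\infty)$ is non-zero and $pep\ge(1-3\delta)p$. Thus, $\norm{p-ep}^2\le3\delta$.
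\end{proof}

\begin{remark}
A von Neumann algebra satisfies {\rm(4)} exactly when it is atomic with separable predual (see \cite[Section 2]{AF}). So Theorem \ref{mainAW} contains \cite[Theorem 3.8]{HKL}. The completion of an infinite-dimensional simple separable unital $C^*$-algebra is a type {\rm III} factor \cite{Wright2}, so there are $AW^*$-factors with the BCP and without minimal projections. The absence of type {\rm II} summands in algebras satisfying {\rm(4)} is due to Ozawa and Sait\^o \cite{OS}.
\end{remark}

\section{$C^*$-algebras with the BCP but without the UBCP}\label{s:examples}

We start with the Hilbert modules on which the rest of the paper depends. Let $A\subset B(H)$ be a non-degenerate $C^*$-algebra and let $J$ be a closed ideal of $A$. Let $a_1,a_2,\dots$ be positive elements of $J$ whose strong sum $h=\sum_na_n^2$ exists and satisfies $h\le\one$.

Let $T$ be the set of non-empty finite strings of zeros and ones, and let $\Gamma=\{0,1\}^{\mathbb N}$. For $\alpha\in\Gamma$, let $\alpha|n\in T$ be its initial segment of length $n$. Choose numbers $\varepsilon_\alpha\in\{1/2,1/3,\dots\}$ so that each value occurs uncountably often. Put $K=\ell_2(T\sqcup\Gamma)\otimes H$, and let $e_s:H\to K$, $s\in T\sqcup\Gamma$, be the coordinate isometries. Define further isometries by
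$$\xi_\alpha=\varepsilon_\alpha\sum_{n\ge1}e_{\alpha|n}a_n+e_\alpha(\one-\varepsilon_\alpha^2h)^{1/2},\qquad\alpha\in\Gamma .$$

Let $E\subset B(H,K)$ be the closed span of the spaces $e_sA$ ($s\in T$) and $\xi_\alpha J$ ($\alpha\in\Gamma$). For $s\in T$, the product $e_s^*\xi_\alpha$ equals $\varepsilon_\alpha a_n$ if $s=\alpha|n$, and it is zero if $s$ is not an initial segment of $\alpha$. For $\alpha\ne\beta$, the product $\xi_\alpha^*\xi_\beta$ is a multiple of a finite sum of the $a_n^2$. Hence, $E$ is a full Hilbert $A$-module with inner product $\langle x,y\rangle=x^*y$. For $x\in E$, put
$$c_\alpha(x)=(\one-\varepsilon_\alpha^2h)^{-1/2}e_\alpha^*x .$$

\begin{lemma}\label{coeff}
Let $x\in E$.
\begin{enumerate}
\item Each $c_\alpha(x)$ lies in $J$, and $c_\alpha(x)=0$ for all but countably many $\alpha$.
\item For each $\alpha$, we have $\norm{e_{\alpha|n}^*x-\varepsilon_\alpha a_nc_\alpha(x)}\to0$ as $n\to\infty$.
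\item For each $\alpha$, the element $\xi_\alpha^*x-c_\alpha(x)$ lies in the closed right ideal of $A$ generated by the $a_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $c_\alpha(\xi_\alpha b)=b$. Also, $c_\alpha$ vanishes on $e_sA$ and on $\xi_\beta J$ for $\beta\ne\alpha$. The three assertions are therefore immediate for $x=e_sb$ and $x=\xi_\beta b$. They extend to $E$ by linearity and density, since all the maps involved have norm at most $3$.
\end{proof}

By part (2), the uncountably many coordinates indexed by $\Gamma$ leave a trace on the countably many coordinates indexed by $T$. The next proposition shows that this trace can determine a vector while giving no lower estimate for its norm. Submodules with trivial orthogonal complement are known to behave badly in other respects; see Kaad and Skeide \cite{KS}, and Akemann and Eilers \cite{AE} for the corresponding open projections.

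A {\it minimal projection} of $A$ is a projection $p\ne0$ with $pAp=\mathbb Cp$.

\begin{proposition}\label{module}
Suppose that $J$ is non-zero, separable, and contains no minimal projection. Then the $a_n$ can be chosen so that the following hold.
\begin{enumerate}
\item If $x\in E$ and $e_s^*x=0$ for all $s\in T$, then $x=0$.
\item Let $b\in J$ have norm one. Let $\Theta$ be a linear contraction from $E$ into a Banach space $Y$ with $\norm{\Theta(\xi_\alpha b)}=1$ for all $\alpha$. Then $Y$ is not isomorphic to a subspace of $\ell_\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $(b_k)_{k\ge1}$ be dense in the unit sphere of $J$. The hereditary subalgebra generated by $(b_kb_k^*-1/4)_+$ is infinite-dimensional, since it contains no minimal projection. So it contains orthogonal positive elements $a_{k,m}$, $m\ge1$, of norm one. They satisfy $\norm{a_{k,m}b_k}\ge1/2$. Enumerate the elements $2^{-k}a_{k,m}$ as $(a_n)$. Then $h\le\one$. By the density of $(b_k)$,
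$$\limsup_n\norm{a_nb}>0\quad\text{for every non-zero }b\in J .$$

If $x$ is as in (1), then Lemma \ref{coeff}(2) gives $c_\alpha(x)=0$ for all $\alpha$. Thus, all coordinates of $x$ vanish, and $x=0$.

For (2), write $\xi_\alpha b=y_{\alpha,n}+z_{\alpha,n}$, where $y_{\alpha,n}=\varepsilon_\alpha\sum_{i\le n}e_{\alpha|i}a_ib$. Then $\norm{y_{\alpha,n}}\le\varepsilon_\alpha$ and $\norm{z_{\alpha,n}}\le1$. For distinct $\alpha_1,\dots,\alpha_N$ and large $n$, the operators $z_{\alpha_j,n}$ have orthogonal ranges, so
$$\Big\|\sum_j\lambda_jz_{\alpha_j,n}\Big\|^2\le\sum_j|\lambda_j|^2\qquad(\lambda_j\in\mathbb C).$$
Consequently, every $f\in E^*$ with $\norm f\le1$ satisfies
$$\sum_{\alpha\in\Gamma}\liminf_n|f(z_{\alpha,n})|^2\le1 .$$
Hence, $|f(\xi_\alpha b)|\le\varepsilon_\alpha$ for all but countably many $\alpha$.

Now let $(F_m)$ be any sequence in the unit ball of $Y^*$. For every $k\ge2$, there is $\alpha$ with $\varepsilon_\alpha=1/k$ and $\sup_m|F_m(\Theta(\xi_\alpha b))|\le1/k$. So no such sequence defines an isomorphic embedding of $Y$ into $\ell_\infty$.
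\end{proof}

Let $S(A)$ denote the closed ideal generated by the minimal projections of $A$. It is a $c_0$-sum of algebras of the form $K(H_i)$.

\begin{theorem}\label{morita}
For a separable $C^*$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item $S(A)$ is an essential ideal of $A$;
\item every $C^*$-algebra with the BCP that is Morita equivalent to $A$ has the UBCP;
\item every $C^*$-algebra with the BCP that is Morita equivalent to $A$ is isomorphic, as a Banach space, to a subspace of $\ell_\infty$.
\end{enumerate}
In particular, there is a continuous-trace $C^*$-algebra with spectrum $[0,1]$ which has the BCP but has the UBCP in no equivalent norm.
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. Let $C$ be Morita equivalent to $A$ and have the BCP. By the Rieffel correspondence, $C$ has an essential ideal $S=\bigoplus_iK(H_i)$. This ideal is separable, since $C$ has a faithful state. As $C\subset\prod_iB(H_i)$, every $x\in C$ of norm one admits a rank one projection $p\in S$ with $\norm{xp}>4/5$. Since $xp\in S$, Lemma \ref{reflection} applies.

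The implication $(2)\Rightarrow(3)$ was noted in Section 2.

$(3)\Rightarrow(1)$. If $S(A)$ is not essential, then its annihilator $J$ satisfies the hypotheses of Proposition \ref{module}. Let $E$ be the resulting module, and let $C\subset B(K)$ be the closed span of $\{xy^*:x,y\in E\}$. This is the algebra of compact operators on $E$, so it is Morita equivalent to $A$.

The closed span $B$ of the spaces $e_sAe_t^*$, $s,t\in T$, is a separable hereditary subalgebra of $C$. Suppose that $z\in C$ and $zB=0$. Then $ze_s=0$ for all $s\in T$. By Proposition \ref{module}(1), $z^*x=0$ for every $x\in E$, and so $z=0$. Thus, $B$ is essential, and $C$ has the BCP by Corollary \ref{hereditary}.

Finally, fix $s\in T$ and $b\in J$ of norm one. Proposition \ref{module}(2), applied to $\Theta(x)=x(e_sb)^*$, shows that $C$ is not isomorphic to a subspace of $\ell_\infty$. So (3) fails.

For the last assertion, take $A=C[0,1]$.
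\end{proof}

To obtain a unital simple example, we pass to a Toeplitz--Pimsner algebra (see \cite[Section 4.6]{BO}). The use of such algebras to produce purely infinite simple algebras follows Kumjian \cite{Kumjian}.

\begin{theorem}\label{simple}
There is a unital, simple, purely infinite, nuclear $C^*$-algebra which has the BCP and is not isomorphic, as a Banach space, to a subspace of $\ell_\infty$. In particular, it fails the UBCP in every equivalent norm.
\end{theorem}
\begin{proof}
Let $D=\mathcal O_2$, and let $E$ be the Hilbert $D$-module given by Proposition \ref{module} for the ideal $J=D$. The algebra $A=D\otimes D\otimes\cdots$ is unital, separable, nuclear, simple and purely infinite. Identify $D\otimes A$ with $A$, and put $\sigma(a)=\one\otimes a$. The exterior tensor product $X=E\otimes A$ is a Hilbert $A$-module. Let $A$ act on it from the left by $a(x\otimes c)=x\otimes ac$.

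Let $F=\bigoplus_{n\ge0}X^{\otimes n}$ be the Fock module, with vacuum vector $\Omega=\one\in A$. Let $\cT$ be the $C^*$-algebra generated by $A$ and the creation operators $S(x)$, $x\in X$. It is nuclear \cite[Theorem 4.6.25]{BO}. The map $x\mapsto S(x\otimes\one)$ is an isometry of $E$ into $\cT$. By Proposition \ref{module}(2), $\cT$ is not isomorphic to a subspace of $\ell_\infty$.

For $s\in T$, put $S_s=S(e_s\otimes\one)$. For a finite, possibly empty, word $\mu=(s_1,\dots,s_n)$, put $S_\mu=S_{s_1}\cdots S_{s_n}$. Let $B$ be the separable $C^*$-algebra generated by $A$ and the $S_s$.

For any Hilbert $A$-module $Y$, the map $\eta\otimes(x\otimes c)\mapsto x\otimes\eta c$ identifies $Y\otimes_AX$ with $E\otimes Y$. So $X^{\otimes n}$ is the spatial tensor product $E\otimes\cdots\otimes E\otimes A$, and $S_\mu\Omega$ corresponds to $e_{s_n}\otimes\cdots\otimes e_{s_1}\otimes\one$. The functionals $x\mapsto\varphi(e_s^*x)$, with $\varphi\in D^*$ and $s\in T$, separate the points of $E$ by Proposition \ref{module}(1). Slicing one factor at a time, we see that an element of $F$ orthogonal to every $S_\mu\Omega$ is zero.

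Let $y\in\cT$ be non-zero. By the last observation, there is $\mu$ with $y^*S_\mu\Omega\ne0$, and then there is $\nu$ with
$$z:=\langle\Omega,S_\mu^*yS_\nu\Omega\rangle\ne0 .$$
Choose $u,v\in A$ with $u^*\sigma(z)v=\one$.

The element $S_\mu^*yS_\nu-z$ has zero vacuum expectation. It is therefore a norm limit of finite sums of monomials
$$S(x_1)\cdots S(x_m)S(y_n)^*\cdots S(y_1)^*,\qquad m+n\ge1,$$
in which each $x_i$ and $y_j$ has the form $e_td\otimes c$ or $\xi_\alpha d\otimes c$. Such a sum involves only finitely many $t$ and $\alpha$. Choose $s\in T$ which differs from all these $t$ and is not an initial segment of any of these $\alpha$. Then compression by the isometry $S_s$ annihilates the sum, while $S_s^*zS_s=\sigma(z)$. Hence, for a suitable $s$, the elements $a=S_\mu S_su$ and $b=S_\nu S_sv$ of $B$ satisfy
$$\norm{a^*yb-\one}<1/2 .$$

In particular, $a^*yb$ is invertible, which shows that $\cT$ is simple and purely infinite. Moreover, $\re(2\norm b^2a^*yb)\ge b^*b\ne0$. By Theorem \ref{criterion}, $\cT$ has the BCP.
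\end{proof}

\section{Hilbert modules without frames}

A family $(x_j)_{j\in I}$ in a Hilbert $A$-module $E$ is a {\it frame} if there are constants $0<C_1\le C_2$ such that
\begin{equation}\label{frame}
C_1\varphi(\langle x,x\rangle)\le\sum_{j\in I}\varphi(\langle x,x_j\rangle\langle x_j,x\rangle)\le C_2\varphi(\langle x,x\rangle)
\end{equation}
for all $x\in E$ and all states $\varphi$ of $A$. This is the frame inequality with the sum taken ultraweakly in $A^{**}$ \cite{FL,Li}. In particular, it covers the standard frames, for which the sum converges in norm.

\begin{theorem}\label{frames}
Every Hilbert module over a $C^*$-algebra $A$ has a frame if and only if $A$ is isomorphic to a $C^*$-algebra of compact operators.
\end{theorem}
\begin{proof}
Over an algebra of compact operators, every Hilbert module has an orthonormal basis satisfying Parseval's identity \cite{BG}. Such a basis is a frame.

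Suppose that $A$ is not of this form. Then some maximal commutative subalgebra of $A$ has non-discrete spectrum \cite[4.7.20]{Dixmier}. A relatively compact neighbourhood of a non-isolated point contains infinitely many disjoint non-empty open sets. So there are positive elements $b,a_1,a_2,\dots\in A$ of norm one such that
$$ba_n=a_n,\qquad a_na_m=0\quad(n\ne m).$$
Choose states $\varphi_n$ with $\varphi_n(a_n)=1$, and let $\varphi$ be a $w^*$-cluster point of $(\varphi_n)$. Then $\varphi_n(b)=\varphi(b)=1$, so $\varphi$ is a state. Also, $\varphi(a_n^2)=0$ for all $n$. For $y\in A$, the Cauchy--Schwarz inequality gives
$$\varphi_n(a_nya_n)=\varphi_n(byb)=\varphi_n(y),\qquad\varphi(byb)=\varphi(y).$$
The set $R=\{y\in A:\varphi(yy^*)=0\}$ is a closed right ideal containing every $a_n$.

Let $E$ be the module constructed at the beginning of Section \ref{s:examples} from $J=A$ and these $a_n$. Suppose that $(x_j)_{j\in I}$ is a frame for $E$. For $s\in T$ of length $n$, the upper bound in \eqref{frame}, applied to $e_sb$ and $\varphi_n$, gives
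$$\sum_{j\in I}\varphi_n(e_s^*x_jx_j^*e_s)\le C_2 .$$
Since $T$ is countable, there is a countable set $I_0\subset I$ such that all these terms vanish for $j\notin I_0$. By Lemma \ref{coeff}(2),
$$\lim_n\varphi_n\big(c_\alpha(x_j)c_\alpha(x_j)^*\big)=0\qquad(j\notin I_0,\ \alpha\in\Gamma).$$
Thus, $c_\alpha(x_j)\in R$ for all $j\notin I_0$ and all $\alpha$.

By Lemma \ref{coeff}(1), we can fix $\alpha$ such that $c_\alpha(x_j)=0$ for every $j\in I_0$. For this $\alpha$, Lemma \ref{coeff}(3) shows that $\xi_\alpha^*x_j\in R$ for every $j\in I$. The lower bound in \eqref{frame}, applied to $\xi_\alpha b$ and $\varphi$, now gives
$$C_1=C_1\varphi(b^2)\le\sum_{j\in I}\varphi(\xi_\alpha^*x_jx_j^*\xi_\alpha)=0 .$$
This contradiction shows that $E$ has no frame.
\end{proof}

\end{document}
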